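\documentclass[10pt]{amsart}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb}
\usepackage{mathpazo}
\usepackage{enumerate}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\numberwithin{theorem}{section}
\numberwithin{equation}{section}

\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\tc}{tc}
\DeclareMathOperator{\tp}{tp}
\DeclareMathOperator{\pp}{pp}
\DeclareMathOperator{\cp}{cp}

\title[Covers and cycle partitions of sparse random graphs]{Sharp asymptotics for monochromatic covers and cycle partitions of sparse random graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We determine asymptotically how many monochromatic components are needed to
cover an $r$-edge-coloured random graph, at every density at which this number
and the average degree tend to infinity. For fixed $r\ge2$ and
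$1/n\ll p\ll(\log n/n)^{1/r}$, with high probability the worst colouring of
$G(n,p)$ needs $(1+o(1))m$ components and the worst colouring of $G(n,n,p)$
needs $(2+o(1))m$, where
\[
m=\left(\frac{r\cdot r!}{r-1}\cdot\frac{\log(np)}{np^r}\right)^{1/(r-1)}.
\]
We then show that disjoint cycles do almost as well as overlapping components:
with high probability, every $r$-edge-colouring of $G(n,p)$ has a partition into
at most $(1+o(1))m+\log^2(np)$ monochromatic cycles. This is an asymptotically
sharp form of the Erd\H{o}s--Gy\'arf\'as--Pyber theorem for all
$1/n\ll p\le n^{-1/r}/\log^2n$. The proof turns iterated common neighbourhoods
into monochromatic subdivisions of expanders, which remain Hamiltonian after
lending vertices to one another.
\end{abstract}

\maketitle

\section{Introduction}

How many monochromatic pieces does it take to cover the vertices of an
edge-coloured graph, and how much does the answer depend on the shape of the
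pieces? Let $\tc_r(G)$ be the least $t$ such that, in every $r$-colouring of the
edges of $G$, at most $t$ monochromatic components cover $V(G)$. Let $\tp_r(G)$,
$\pp_r(G)$ and $\cp_r(G)$ be the corresponding numbers for \emph{partitions}
into monochromatic trees, paths and cycles. Single vertices and edges count as
cycles, so that
\[
\tc_r(G)\le\tp_r(G)\le\pp_r(G)\le\cp_r(G).
\]
The first parameter is the subject of Ryser's covering problem, and
$\tc_r(K_n)\le r$ is immediate. Erd\H{o}s, Gy\'arf\'as and Pyber \cite{EGP}
proved that $\cp_r(K_n)=O(r^2\log r)$. For complete graphs the shape of the
pieces matters: Li and Wang \cite{LW} recently showed that the number of paths
needed can be superlinear in $r$.

These questions were first studied for random graphs by Bal and DeBiasio
\cite{BD}, who showed that $\tc_r(G(n,p))$ tends to infinity when
$p\ll(\log n/n)^{1/r}$. Kohayakawa, Mota and Schacht \cite{KMS} proved that,
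for two colours, two disjoint trees suffice above this density. Buci\'c,
Kor\'andi and Sudakov \cite{BKS} showed for every $r$ that $(\log n/n)^{1/r}$
is the threshold for $\tc_r$ to be bounded, and estimated $\tc_r$ above the
threshold. Brada\v{c} and Buci\'c \cite{BB} sharpened some of these estimates.
For the random bipartite graph $G(n,n,p)$, Liu and Yang \cite{LY} proved that
$\tc_2\le3$ when $p\gg\sqrt{\log n/n}$, confirming a conjecture of Fern\'andez,
Pavez-Sign\'e and Stein \cite{FPS}.

Less is known about cycles. Kor\'andi, Mousset, Nenadov, \v{S}kori\'c and
Sudakov \cite{KMNSS} covered $G(n,p)$ by boundedly many monochromatic cycles,
not necessarily disjoint, for $p\ge n^{-1/r+\eps}$. Lang and Lo \cite{LL}
obtained a partition into $O(r^4\log r)$ monochromatic cycles for
$p\ge2^9r^5n^{-1/(2r)}$.

All these upper bounds concern densities above $(\log n/n)^{1/r}$. Below it, to
our knowledge, the order of magnitude of none of the four parameters was known.
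We find their asymptotic values. Put
\begin{equation}\label{eq:m}
m=m_r(n,p):=\left(\frac{r\cdot r!}{r-1}\cdot\frac{\log(np)}{np^r}\right)^{1/(r-1)}.
\end{equation}
For example, $m_2=4\log(np)/(np^2)$. If $np\to\infty$, then $m\to\infty$
precisely when $p\ll(\log n/n)^{1/r}$. In this range the general bound
$\tc_r(G)\le r\alpha(G)$ from \cite{BD} exceeds $m$ by a factor of
$(np)^{1/(r-1)+o(1)}$.

\begin{theorem}\label{thm:components}
Let $r\ge2$ be fixed and let $np\to\infty$.
\begin{enumerate}[\upshape(i)]
\item If $p\ll(\log n/n)^{1/r}$, then with high probability
\[
\tc_r(G(n,p))=(1+o(1))m\qquad\text{and}\qquad\tc_r(G(n,n,p))=(2+o(1))m.
\]
\item For every $\eps>0$ there is $C=C(r,\eps)$ such that, with high
probability, in every $r$-edge-colouring at most $C$ monochromatic components
cover all but at most $(1+\eps)m$ vertices of $G(n,p)$, respectively of each
class of $G(n,n,p)$.
\end{enumerate}
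\end{theorem}

In particular, $(\log n/n)^{1/r}$ is also the threshold for $\tc_r(G(n,n,p))$
to be bounded, for any number of colours. Our main result is that the same
function, with the same leading constant, governs partitions into cycles.

\begin{theorem}\label{thm:cycles}
Let $r\ge2$ and $\eps>0$ be fixed, let $np\to\infty$, and let $G\sim G(n,p)$.
Then with high probability
\[
\cp_r(G)\le(1+\eps)m+\log^2(np).
\]
Consequently, if $p\le n^{-1/r}/\log^2n$, then with high probability each of
$\tc_r(G)$, $\tp_r(G)$, $\pp_r(G)$ and $\cp_r(G)$ equals $(1+o(1))m$.
\end{theorem}

The average degree may tend to infinity arbitrarily slowly. The additive term
matters only when $m=O(\log^2n)$. There the theorem gives a partition into
$O(\log^2n)$ cycles, but it does not give the bounded number conjectured in
\cite{LL} above the threshold. For $G(n,n,p)$ we treat covers only.

The proofs rest on three ingredients. The first identifies $m$ as the size at
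which a vertex set is forced to have many common neighbours of its $r$-subsets.
Slightly smaller sets with no such neighbours exist, and a colouring from
\cite{BD} then gives the lower bound. We find these sets by Frieze's method
\cite{Frieze} of combining a second moment estimate with concentration. For
$r=2$ they are the $2$-independent sets studied by Atkinson and Frieze
\cite{AF}.

The second ingredient is the iteration of common neighbourhoods. This idea
originates in the cascades of \cite{KMNSS}. For Theorem~\ref{thm:components} we
adapt the simpler version in \cite{BKS}, alternating between the two classes as
in \cite{LY}. For Theorem~\ref{thm:cycles} we construct cascades that are
balanced in every colour. This allows us to extract disjoint paths forming a
monochromatic subdivision of an expander.

The third ingredient makes the cycles disjoint. The paths needed for the last
few vertices may all run through vertices that have already been dealt with.
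We therefore partition almost all vertices into branch sets of subdivided
expanders, and let later expanders borrow scattered vertices from earlier ones.
The cycles are chosen only at the end, in reverse order, using the theorem of
Dragani\'c, Montgomery, Munh\'a Correia, Pokrovskiy and Sudakov \cite{DMMPS}
that expanders are Hamiltonian.

Section~2 contains the probabilistic estimates and some deterministic lemmas.
Theorem~\ref{thm:components} is proved in Section~3, and
Theorem~\ref{thm:cycles} in Section~4.

\section{Preliminaries}

We fix $r\ge2$ and $0<\eps<1/2$, and implicit constants may depend on both.
We write
\[
d:=np,\qquad L:=\log d,\qquad \Lambda:=\frac{r}{r-1}L,
\]
and assume that $d\to\infty$ and that $n$ is large. None of our four parameters
increases when edges are added, and $m$ is a continuous decreasing function of
$p$ for $d\ge e$. We will use this to deal with small values of $m$, and in this
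section we assume that $m\ge1$. From \eqref{eq:m},
\begin{equation}\label{eq:basic}
np^rm^{r-1}=r!\,\Lambda,\qquad pm=d^{-1/(r-1)+o(1)},\qquad
(1-o(1))\Lambda\le\log\frac{en}{m}\le\Lambda.
\end{equation}
In particular $p\to0$, and $\binom nb\le e^{\Lambda b}$ whenever $b\ge m$.

If $Z$ is binomial with mean $\mu$, then the Chernoff bounds
\cite[Section~2.1]{JLR} give $\mathbb P(Z\le\mu/2)\le e^{-\mu/8}$, as well as
\[
\mathbb P(Z\ge t)\le e^{-t/6}\quad(t\ge2\mu),\qquad
\mathbb P(Z\le t)\le e^{-\mu}(e\mu/t)^t\quad(0<t\le\mu).
\]

The \emph{sides} $V_0,V_1$ of $G(n,n,p)$ are its two classes. For $G(n,p)$ both
sides are the whole vertex set. Let $B$ be a subset of one side. A
\emph{$B$-star} consists of a vertex outside $B$ with exactly $r$ neighbours in
$B$, its \emph{centre}, together with the edges to these neighbours, its
\emph{leaves}. In an $r$-coloured graph, a star is \emph{rainbow} if it has one
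edge of each colour. For $b\ge m$ put
\begin{equation}\label{eq:M}
y(b):=\frac{Lb}{m},\qquad
M(b):=10n(pb)^r=10\,r!\,\Lambda b\,(b/m)^{r-1}\ge b\,y(b).
\end{equation}

\begin{lemma}[Edges and stars]\label{lem:random}
Let $c:=e^{-2r}/4$. In both models, the following hold with high probability.
\begin{enumerate}[\upshape(i)]
\item Any disjoint $S\subseteq V_0$ and $S'\subseteq V_1$ of size at least
$100L/p$ satisfy $e(S,S')\ge p|S||S'|/2$. Any set $B$ of size at least $100L/p$
spans at most $p|B|^2$ edges.
\item If $B$ lies in one side and $|B|\ge m$, then there are at most $M(|B|)$
$B$-stars.
\item Let $B$ lie in one side, with $m\le|B|\le r/p$. If
$A_1,\dots,A_r\subseteq B$ are disjoint and
$\mu:=np^r|A_1|\cdots|A_r|\ge|B|L^{1.01}$, then at least $c\mu$ $B$-stars have a
leaf in every $A_i$.
\end{enumerate}
\end{lemma}

\begin{proof}
There are at most $e^{Lb}$ vertex sets of a given size $b\ge100L/p$. The first
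assertion of (i) fails for a fixed pair with $|S|\le|S'|=b$ with probability at
most $e^{-12Lb}$. The second fails for a fixed set of size $b$ with probability
at most $e^{-pb^2/6}\le e^{-16Lb}$. A union bound gives (i).

For a fixed $B$ of size $b$, different vertices are centres independently, and
the expected number of $B$-stars is at most $n(pb)^r$. So (ii) fails for $B$
with probability at most $e^{-M(b)/6}\le e^{-3\Lambda b}$, and there are at most
$2e^{\Lambda b}$ choices of $B$.

In (iii) the number of stars is binomial, with mean at least
$\frac12\mu(1-p)^b\ge2c\mu$. It is less than $c\mu$ with probability at most
$\exp(-cbL^{1.01}/4)$, and there are at most $2(r+1)^be^{\Lambda b}$ choices of
$B,A_1,\dots,A_r$. In all cases the sum over the sizes is $o(1)$.
\end{proof}

The leading constant in our upper bounds comes from the next lemma. Put
\[
s_*:=\lceil(1+\eps)m\rceil\le3m,\qquad \eta:=\frac{\eps}{5r^3}.
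\]
A \emph{labelling} of a set $X$ of size $s_*$ consists of a subset
$Y\subseteq X$ with $|Y|\ge(1-\eta)s_*$ and $r$ partitions of $Y$ into classes
of size at most $\eta s_*$. An $X$-star is \emph{separated} if its leaves lie in
$Y$ and no two of them share a class in any of the partitions.

By merging classes of size at most $\eta s_*/2$, we can turn any labelling into
a \emph{coarse} one, in which each partition has at most $3/\eta$ classes.
Merging creates no new separated stars, and $X$ has only $e^{O(m)}$ coarse
labellings.

\begin{lemma}[Expansion at the critical size]\label{lem:critical}
In both models, with high probability, for every set $X$ of size $s_*$ in one
side and every labelling of $X$ there are at least $mL^{0.9}$ separated
$X$-stars.
\end{lemma}

\begin{proof}
Fix $X$ and a coarse labelling. If we choose the leaves one at a time, each leaf
rules out at most $r\eta s_*$ vertices. So there are at least
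$((1-r^2\eta)s_*)^r/r!$ possible sets of leaves. Since $ps_*\to0$, the number of
separated stars is binomial with mean at least
\[
(1-o(1))(1-r^3\eta)\frac{np^rs_*^r}{r!}
=(1-o(1))\Big(1-\frac\eps5\Big)\Big(\frac{s_*}{m}\Big)^{r-1}\Lambda s_*
\ge\Big(1+\frac\eps2\Big)\Lambda s_*.
\]
As $mL^{0.9}=o(\Lambda s_*)$, the last Chernoff bound shows that this number is
below $mL^{0.9}$ with probability at most $e^{-(1+\eps/3)\Lambda s_*}$. There
are at most $e^{(1+o(1))\Lambda s_*}$ choices of $X$ and of the coarse
labelling.
\end{proof}

The rest of this section is deterministic and is needed only for
Theorem~\ref{thm:cycles}. Here the \emph{neighbours} of a set are the vertices
outside it that are adjacent to some vertex in it, and its
\emph{non-neighbours} are the other vertices outside it. A graph on $N\ge3$
vertices is a \emph{$C$-expander} if every set $S$ with $|S|<N/(2C)$ has at
least $C|S|$ neighbours, and there is an edge between any two disjoint sets of
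size at least $N/(2C)$.

\begin{theorem}[{\cite[Theorem~1.4]{DMMPS}}]\label{thm:DMMPS}
For every sufficiently large $C$, every $C$-expander has a Hamilton cycle.
\end{theorem}

A graph on $N$ vertices is \emph{$\xi$-joined} if there is an edge between any
two disjoint sets of size at least $\xi N$. We call $H$ \emph{$k$-resilient} if
$H-F-R$ has a Hamilton cycle for all $F\subseteq E(H)$ and $R\subseteq V(H)$
such that every vertex of $H$ lies in at most $k$ edges of $F$ and has at most
$k$ neighbours in $R$.

\begin{lemma}[Resilient subgraphs]\label{lem:resilient}
There is an absolute constant $C_1$ such that, for $k\ge1$ and
$0<\xi\le1/(C_1k)$, every $\xi$-joined graph $H$ on $N\ge1/\xi$ vertices has a
$k$-resilient induced subgraph on at least $N/2$ vertices.
\end{lemma}

\begin{proof}
Take $C\ge2$ as in Theorem~\ref{thm:DMMPS}, and put $K:=C+2k$ and
$t:=\lceil\xi N\rceil\le2\xi N$. If $C_1$ is large, then
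$(K+k+3)t\le N/(8C)$. Every set of at least $t$ vertices has fewer than $t$
non-neighbours.

We start with the standard removal of a non-expanding set. Let $Y$ be a largest
set of at most $2t$ vertices with at most $K|Y|$ neighbours. If $|Y|\ge t$, then
$N\le(2K+3)t$, which is false. So $|Y|<t$, and by the choice of $Y$ every set
$S$ of at most $t$ vertices of $H_1:=H-Y$ has at least $K|S|$ neighbours in
$H_1$.

Let $F$ and $R$ be as in the definition of resilience for $H_1$. Any $t$-subset
of $R$ has at most $kt$ neighbours in $R$, so $|R|\le(k+2)t$. Hence
$H_2:=H_1-F-R$ has $N'\ge N/2$ vertices. In $H_2$, a set $S$ of at most $t$
vertices has at least $(K-2k)|S|=C|S|$ neighbours. A set of at least $t$
vertices has fewer than $(k+1)t\le N'/(4C)$ non-neighbours in $H_2$, as one sees
by considering a $t$-subset. These two facts show that $H_2$ is a $C$-expander,
so it has a Hamilton cycle.
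\end{proof}

For the next lemma, let $0<\theta\le1/2$. Suppose that for each $j\in[r]$ some
pairs of disjoint sets are declared to be \emph{$j$-holes}, and that a $j$-hole
remains one when its two sets are replaced by subsets. Call a set $J$
\emph{$j$-solid} if no two disjoint subsets of $J$ of size at least $\theta|J|$
form a $j$-hole.

\begin{lemma}[Solid sets or common holes]\label{lem:holes}
There is $\beta=\beta(r,\theta)\in(0,1)$ with
$\log(1/\beta)=O(\log^r(1/\theta))$ such that every set of size $N\ge r$
contains either a $j$-solid set of size at least $\beta N$ for some $j$, or $r$
disjoint sets of size at least $\beta N$ any two of which form a $j$-hole for
every $j$.
\end{lemma}

\begin{proof}
By induction on $i$, we prove the statement for $j$ ranging over $[i]$, with a
constant $\beta_i$. We may take $\beta_0=1/(2r)$. For $i\ge1$, let $u$ be the
least integer with $2^u\ge2r/\beta_{i-1}$, and put
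$\beta_i:=\theta^u\beta_{i-1}/2$.

We may assume that no set of size at least $\theta^uN$ is $i$-solid. Start with
the whole set and, $u$ times, replace each current set by the two sets of an
$i$-hole witnessing that it is not solid. After shrinking, this gives $2^u$
disjoint parts of size $\lceil\theta^uN\rceil$, any two of which form an
$i$-hole. Apply the induction hypothesis to their union. If it gives a solid
set, we are done. Otherwise it gives sets $A_1,\dots,A_r$. Each of them
contains at least a $\beta_{i-1}/2$ proportion of at least
$2^u\beta_{i-1}/2\ge r$ parts. Intersecting $A_1,\dots,A_r$ with distinct such
parts gives the required sets. Finally,
$\log(1/\beta_i)=O(\log(1/\theta)\log(1/\beta_{i-1}))$.
\end{proof}

We also need a standard consequence of depth-first search.

\begin{lemma}[Long cycles or small separators]\label{lem:separator}
Let $\ell\ge2$ be an integer and let $b\ge1$. If a graph on $N$ vertices has no
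cycle longer than $\ell$, then one can delete at most $\ell N/b$ vertices so
that all remaining components have at most $b$ vertices.
\end{lemma}

\begin{proof}
Take a depth-first search forest. Every edge of the graph joins a vertex to one
of its $\ell-1$ nearest ancestors. While some tree has more than $b$ vertices,
choose a deepest vertex $v$ whose subtree has more than $b$ vertices, mark $v$
and its $\ell-1$ nearest ancestors, and discard the subtree of $v$. This happens
at most $N/b$ times. Now delete the marked vertices from the graph. Each
component lies in a final tree, or in the subtree of a child of some chosen $v$
at the time when $v$ was chosen.
\end{proof}

The last lemma will be applied an unbounded number of times, so it is important
that the proportion it loses is small.

\begin{lemma}[Balanced selection]\label{lem:balance}
Let $\theta>0$ be sufficiently small in terms of $r$, and let $D\ge r/\theta$ be
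an integer. Let $\mathcal S$ be a multiset of ordered $r$-tuples from a set $B$
of size $N$. Suppose that every subset of $B$ of size at least $\theta^{r+2}N$
contains all entries of at least $DN$ tuples of $\mathcal S$. Then one can
select between $(1-\sqrt{3r\theta})DN$ and $DN$ tuples so that, for each $j$,
every $u\in B$ is the $j$th entry of at most $D$ of them.
\end{lemma}

\begin{proof}
We first select $DN$ tuples one by one. When $t<DN$ have been selected, let
$w_j(u)$ count those with $j$th entry $u$. The average of $\sum_jw_j(u)$ over
$u$ is $rt/N\le rD$. By Markov's inequality, at least $\theta N/(4r)$ vertices
satisfy $\sum_jw_j(u)\le rt/N+\theta D/2$. Their vectors $(w_j(u))_j$ lie in
$[0,2rD]^r$, which is covered by at most $(5r^2/\theta)^r$ cubes of side
$\theta D/(2r)$. So at least $\theta^{r+2}N$ of these vertices have their
vectors in one cube. Select a new tuple $(u_1,\dots,u_r)$ among them. It
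satisfies
\[
\sum_jw_j(u_j)\le\sum_jw_j(u_1)+\frac{\theta D}{2}\le\frac{rt}{N}+\theta D,
\]
and therefore increases $\sum_{u,j}w_j(u)^2$ by at most $2rt/N+3\theta D$.

At the end each $w_j$ has average $D$, and so
\[
\sum_{u,j}(w_j(u)-D)^2=\sum_{u,j}w_j(u)^2-rD^2N\le3\theta D^2N.
\]
By the Cauchy--Schwarz inequality,
$\sum_{u,j}|w_j(u)-D|\le\sqrt{3r\theta}\,DN$. Discarding at most this many
tuples makes every $w_j(u)$ at most $D$.
\end{proof}

\section{Proof of Theorem~\ref{thm:components}}

\begin{prop}[Many vertices in distinct components]\label{prop:lower}
Suppose that $m\to\infty$. In both models, with high probability there are an
$r$-edge-colouring and a set $S$, with at least $(1-3\eps)m$ vertices in each
side, such that no monochromatic component contains two vertices of $S$.
\end{prop}

\begin{proof}
Fix sets $A_0\subseteq V_0$ and $A_1\subseteq V_1$ of size
$\lfloor n/L^2\rfloor$, with $A_0=A_1$ in the case of $G(n,p)$, and put
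$A:=A_0\cup A_1$. Call a subset of $A_0$ or $A_1$ \emph{good} if every vertex
outside $A$ has fewer than $r$ neighbours in it. Let
$s:=\lfloor(1-\eps)m\rfloor$.

\medskip\noindent
\textbf{Step 1: A second moment estimate.}
Let $Z$ count the good $s$-subsets of $A_0$. Consider $s$-sets
$S,S'\subseteq A_0$ with $|S\cap S'|=i$, and a vertex of $V_1\setminus A$. Let
$q=o(1)$ be the probability that it has at least $r$ neighbours in $S$, and let
$q_i$ be the probability that this holds for both $S$ and $S'$. In the latter
event it has at least $r$ neighbours in $S\cap S'$ or at least $r+1$ in
$S\cup S'$. Hence, by \eqref{eq:basic},
\[
nq_i\le\frac{n(ip)^r}{r!}+n(2sp)^{r+1}\le(1-\eps)\Lambda i+o(s).
\]
It follows that
\[
\frac{\mathbb P(S\text{ and }S'\text{ are good})}{\mathbb P(S\text{ is good})^2}
\le\left(1+\frac{q_i}{(1-q)^2}\right)^n\le e^{(1-\eps/2)\Lambda i+o(s)}.
\]
The proportion of pairs with $|S\cap S'|=i$ is at most
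$\binom si(s/|A_0|)^i\le\binom sie^{-(1-\eps/4)\Lambda i}$. Therefore
\[
\frac{\mathbb EZ^2}{(\mathbb EZ)^2}\le e^{o(s)}\big(1+e^{-\eps\Lambda/4}\big)^s=e^{o(s)},
\]
and $\mathbb P(Z>0)\ge e^{-o(s)}$.

\medskip\noindent
\textbf{Step 2: Concentration.}
Let $f$ be the largest size of a good subset of $A_0$. It is a function of the
independent sets $N(x)\setminus A$, $x\in A_0$. Changing one of these sets
changes $f$ by at most one, and if $f\ge s$, then $s$ of them certify it.
For such a function, Talagrand's inequality \cite[Theorem~2.29]{JLR} states that
\[
\mathbb P(f\le s-t)\,\mathbb P(f\ge s)\le e^{-t^2/(4s)}\qquad(t\ge0).
\]
Taking $t=\eps s$, we see that with high probability $A_0$ has a good subset
$S_0$ of size $\lceil(1-\eps)s\rceil$. In the bipartite model choose
$S_1\subseteq A_1$ in the same way and put $S:=S_0\cup S_1$. Otherwise put
$S:=S_0$.

\medskip\noindent
\textbf{Step 3: The colouring.}
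Now expose the edges inside $A$. The expected number of edges in $S$ is
$O(m^2p)=o(m)$. The expected number of pairs consisting of a vertex of $A$ and
$r$ of its neighbours in $S$ is $O(|A|(mp)^r)=O(m/L)$. So with high probability
we can delete $o(m)$ vertices from $S$ to make it an independent set in which
no vertex of $G$ has $r$ neighbours.

Following \cite{BD}, for every $v\notin S$ give the edges from $v$ to $S$
distinct colours from $[r-1]$, and give all other edges colour $r$. The vertices
of $S$ are isolated in colour $r$. In any other colour, every nontrivial
component is a star whose only vertex in $S$ is its centre.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:components}]
Part (i) follows from (ii) and Proposition~\ref{prop:lower}, since $\eps$ is
arbitrary. To prove (ii), it suffices by symmetry to cover all but $(1+\eps)m$
vertices of $V_0$. Put
\[
\kappa:=(2r-1)(r+1),\qquad \eta':=\frac{\eta}{2\kappa r}.
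\]
We may assume that $m\ge1/\eta'$. Otherwise we decrease $p$ until
$m=1/\eta'$, and the result at that density gives a cover of all vertices by
boundedly many components. Assume the conclusions of Lemmas~\ref{lem:random}
and~\ref{lem:critical}, and fix a colouring.

Let $X\subseteq V_0$ be maximal subject to $|X|\le s_*$ and to the condition
that no monochromatic component contains more than $\eta's_*$ vertices of $X$.
If $|X|<s_*$, then $|X|\le(1+\eps)m$, and every vertex of $V_0\setminus X$ lies
in a component containing $\lfloor\eta's_*\rfloor\ge\eta's_*/2$ vertices of $X$.
There are at most $2r/\eta'$ such components, and we are done. So suppose, for a
contradiction, that $|X|=s_*$.

For each colour, group the components that meet $X$ into at most $3/\eta'$
\emph{bundles}, each containing at most $\eta's_*$ vertices of $X$. A
\emph{block} is a nonempty subset of one side that lies within a single bundle
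of each colour. These $r$ bundles form its \emph{support}. Two blocks with
disjoint supports are disjoint, no edge joins them, and no vertex sends edges of
the same colour to both.

\medskip\noindent
\textbf{Step 1: There are $2\kappa$ blocks of size $a:=\lceil mL^{0.8}\rceil$ in
$V_1$ with disjoint supports.}
Suppose that fewer have been found. Let $Y$ consist of the vertices of $X$ that
lie in no bundle of their supports. Then $|Y|\ge(1-\eta)s_*$, and the bundles
define a labelling on $Y$. By Lemma~\ref{lem:critical} there are $mL^{0.9}$
separated stars. Each is rainbow, so for every colour its centre lies in a
bundle that meets $Y$. There are at most $(3/\eta')^r$ possibilities for these
bundles, so $a$ of the centres form a new block.

\medskip\noindent
\textbf{Step 2: Blocks grow.}
Take $r$ blocks in the same side with disjoint supports, one of size
$b\in[a,1/p]$ and the others of size $a$. Since $np^rba^{r-1}\ge bL^{1.8}$,
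Lemma~\ref{lem:random}(iii) gives $cbL^{1.8}$ stars with a leaf in each block.
They are all rainbow, and a $1/r!$ proportion of them have the same colour
pattern. Their centres form a block of size at least $bL^{1.7}$ in the other
side, whose support is contained in the union of the $r$ given supports.

Now take $\kappa$ of the blocks from Step~1. Keep $2r-1$ of them, and apply this
operation to the others in groups of $r$. We obtain a reserve of $2r-1$ blocks
of size $a$ in each side, all with disjoint supports. The support of any block
meets at most $r$ of these supports. So any block of size $b\in[a,1/p]$ can be
combined with $r-1$ reserve blocks from its side. Start with one reserve block
and do this repeatedly, shrinking the current block to size
$\lfloor1/p\rfloor$ before each application if it is larger. The resulting
blocks alternate between the sides, and eventually they all have size at least
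$100L/p$.

Doing the same with the other $\kappa$ blocks, we find a block in $V_0$ and a
block in $V_1$, both of size at least $100L/p$, with disjoint supports. This
contradicts Lemma~\ref{lem:random}(i).
\end{proof}

\section{Proof of Theorem~\ref{thm:cycles}}

Until the final proof, assume that $m\ge\log n$, and let $G$ be an
$r$-edge-coloured graph satisfying the conclusions of Lemmas~\ref{lem:random}
and~\ref{lem:critical} for $G(n,p)$. With $\beta$ from Lemma~\ref{lem:holes}, put
\[
\lambda:=\log L,\qquad \theta:=\lambda^{-5},\qquad
\alpha:=\theta^{r+2}\beta(r,\theta),\qquad \delta:=\alpha^{r+1}.
\]
Then $\alpha\to0$ and $\log(1/\alpha)=O(\log^r\lambda)=o(\lambda)$. In
particular, both $\alpha$ and $\delta$ are $L^{-o(1)}$.

A \emph{frame} is a graph $H$ with $V(H)\subseteq V(G)$, together with a path in
$G$ between the ends of each edge of $H$. We require that all these paths are
monochromatic in one common colour, and that their interiors are disjoint from
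each other and from $V(H)$. A cycle of $H$ thus gives a monochromatic cycle of
$G$. Call an integer $N$ \emph{admissible} if
\[
mL^{0.1}\le N\le1/p\qquad\text{or}\qquad N\ge L^{3/2}/p.
\]

\begin{prop}[Frames in arbitrary sets]\label{prop:frame}
Suppose that a reflexive symmetric relation of \emph{closeness} is given on
$V(G)$, in which each vertex is close to at most $L^{0.05}$ vertices. Let
$X\subseteq T\subseteq V(G)$, where $s:=|X|$ is admissible or equals $s_*$, and
$|T|\le s\sqrt{y(s)}$. Then there is a frame $H$ with $V(H)\subseteq X$ such
that
\begin{enumerate}[\upshape(a)]
\item $|V(H)|\ge sL^{-0.01}$, the maximum degree of $H$ is at most $L^{0.01}$,
and its paths have length $O(\lambda)$;
\item the interiors of the paths avoid $T$, and interior vertices of distinct
paths are never close;
\item $H$ is $\lambda^3$-resilient, or else $s=s_*$ and $H$ is a cycle.
\end{enumerate}
\end{prop}

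\begin{proof}
We construct disjoint \emph{layers} $B_0=X,B_1,B_2,\dots$, of sizes
$N_0,N_1,N_2,\dots$, with $N_{i+1}\ge L^{0.3}N_i$. The layer $B_{i+1}$ will avoid
$T$ and consist of centres of rainbow $B_i$-stars. So for each colour $j$, a
vertex of $B_{i+1}$ has exactly one neighbour in $B_i$ in that colour, its
\emph{$j$-parent}. If $s$ is admissible, we start at Step~2.

\medskip\noindent
\textbf{Step 1: The first layer when $s=s_*$.}
Here $|T|=O(m\sqrt L)$, and there are $O(mL)$ $X$-stars by
Lemma~\ref{lem:random}(ii). Keep each $X$-star with centre outside $T$
independently with probability $L^{-0.55}$. By Lemma~\ref{lem:critical}, the
Chernoff bound and a union bound over the $e^{O(m)}$ coarse labellings, with
probability $1-o(1)$ we keep at least $mL^{0.35}/4$ separated stars for every
labelling. The expected number of pairs of kept stars with close centres is
$O(mL\cdot L^{0.05}\cdot L^{-1.1})=o(m)$. After deleting one star from each such
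pair, we obtain a family $\mathcal S$ in which no two centres are close, and
which has at least $mL^{1/3}$ separated stars for every labelling.

Define graphs $F_1,\dots,F_r$ on $X$ as follows. For each star of $\mathcal S$
that is not rainbow, choose two of its edges with the same colour $j$, and join
the two corresponding leaves in $F_j$. If some $F_j$ has a cycle longer than
$\lfloor\eta^2s/(2r)\rfloor$, then this cycle, with its paths of length two, is
the required frame.

Otherwise, applying Lemma~\ref{lem:separator} to each $F_j$, we find
$Y\subseteq X$ with $|Y|\ge(1-\eta/2)s$ such that all components of all graphs
$F_j[Y]$ have at most $\eta s$ vertices. These components define a labelling,
and every separated star of $\mathcal S$ is rainbow. Select
$N_1:=\lceil sL^{0.3}\rceil$ such stars one at a time, always avoiding leaves
that have already been used at least $2rN_1/(\eta s)$ times. This is possible
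because at most $\eta s/2$ leaves are to be avoided, so that deleting them from
$Y$ still leaves a labelling, and because $N_1\le mL^{1/3}$. Let $B_1$ be the
set of centres. Then $N_1$ is admissible, and every vertex of $B_0$ is a parent
of $O(N_1/N_0)$ vertices of $B_1$.

\medskip\noindent
\textbf{Step 2: The later layers.}
Suppose that the last layer $B=B_i$ has admissible size $N$. Put $y:=y(N)$ and
$T^*:=T\cup B_0\cup\dots\cup B_i$. Then $y\ge L^{1.1}$ and
$|T^*|\le2N\sqrt y$.

We define a family of monochromatic paths with ends in $B$, called
\emph{links}, and a number $M$. If $N\le1/p$, then from every non-rainbow
$B$-star with centre outside $T^*$ we choose one monochromatic path of length
two, and we put $M:=M(N)$. If $N\ge L^{3/2}/p$, then the links are the edges of
$G[B]$, and $M:=pN^2$. In both cases $M\ge NL$, and by Lemma~\ref{lem:random}
there are at most $M$ links.

Say that two disjoint subsets of $B$ form a $j$-hole if fewer than $\delta M$
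links of colour $j$ join them. If $B$ contains a $j$-solid set of size at least
$\alpha N$ for some $j$, we stop and go to Step~3.

Suppose that it does not, and let $S\subseteq B$ have size at least
$\theta^{r+2}N$. By Lemma~\ref{lem:holes}, $S$ contains disjoint sets
$A_1,\dots,A_r$ of size at least $\alpha N$, any two of which form a hole in
every colour. If $N\ge L^{3/2}/p$, then Lemma~\ref{lem:random}(i) gives
$e(A_1,A_2)\ge\alpha^2M/2>r\delta M$, a contradiction. So $N\le1/p$. By
\eqref{eq:M},
\[
np^r|A_1|\cdots|A_r|\ge\frac{\alpha^rM}{10}\ge\frac{\alpha^rNy}{10}\ge NL^{1.01}.
\]
Hence Lemma~\ref{lem:random}(iii) gives at least $c\alpha^rM/10$ $B$-stars with
a leaf in each of $A_1,\dots,A_r$. At most $|T^*|\le\delta M$ of them have their
centre in $T^*$. At most $r^3\delta M$ of the others fail to be rainbow, since
each such star supplies a link between two of the sets. As $\delta=o(\alpha^r)$,
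at least $\delta M\ge N\sqrt y$ rainbow $B$-stars have all leaves in $S$ and
centre outside $T^*$.

Choose an integer $D$ with $y^{1/3}\le D\le y^{1/2}$ such that
\[
DN\le1/p\qquad\text{or}\qquad DN\ge2L^{3/2}/p.
\]
To see that one exists, let $D_0:=\lceil y^{1/3}\rceil$. If $D_0N\le1/p$, take
$D=D_0$. Otherwise $y^2\ge D_0N/m>1/(pm)\ge d^{1/r}$, and we can take
$D=D_0\lceil2L^{3/2}\rceil$.

Apply Lemma~\ref{lem:balance} to the rainbow $B$-stars with centre outside
$T^*$, ordering the leaves of each by colour. Let $B_{i+1}$ be the set of
selected centres. Its size $N_{i+1}\in[DN/2,DN]$ is admissible and is at least
$y^{0.3}N_i$. For each $j$, every vertex of $B_i$ is the $j$-parent of at most
\begin{equation}\label{eq:children}
D\le\big(1+O(\sqrt\theta)\big)N_{i+1}/N_i
\end{equation}
vertices of $B_{i+1}$. We now repeat Step~2 with $B_{i+1}$.

\medskip\noindent
\textbf{Step 3: A family of paths with small overlaps.}
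Every round of Step~2 gives $y(N_{i+1})\ge y(N_i)^{1.3}$, while $y(n)\le d^3$.
So we stop at a layer $B_g$ with $g=O(\lambda)$. Let $N$, $M$ and the links
refer to this layer, and let $J\subseteq B_g$ be $j$-solid, with
$|J|\ge\alpha N$.

Following $j$-parents from a vertex $u\in B_g$ gives a path of colour $j$, the
\emph{stem} of $u$, which ends at a vertex of $X$, the \emph{root} of $u$. Stems
with different roots are disjoint. Since $g\sqrt\theta=o(1)$, Step~1 and
\eqref{eq:children} imply that, for $0\le h\le g$,
\begin{equation}\label{eq:stems}
\text{every vertex of $B_h$ lies on $O(N/N_h)$ stems.}
\end{equation}

Let $J'$ consist of the vertices of $J$ that are ends of at most $4M/|J|$
links. Then $|J'|\ge|J|/2$. For $x\in X$, let $\nu(x)$ be the number of vertices
of $J'$ with root $x$. By \eqref{eq:stems}, $\nu(x)=O(N/s)$. The vertices with
$\nu(x)<|J'|/(2s)$ carry less than half of the total weight. The other values of
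$\nu$ differ by a factor $O(1/\alpha)$, so they lie in at most $\lambda$ dyadic
intervals. Hence there is $Q\subseteq X$ on which $\nu$ varies by a factor of at
most two, with $\nu(Q)\ge|J|/(4\lambda)$. In particular, $|Q|\ge sL^{-o(1)}$.

Take every link of colour $j$ whose ends lie in $J'$ and have distinct roots in
$Q$, and extend it by the two stems. This gives a family $\mathcal W$ of at most
$M$ paths of colour $j$ and length at most $2g+2$, with ends in $Q$ and
interiors outside $T$. It has the following properties.
\begin{enumerate}[\upshape(W1)]
\item Any two disjoint subsets of $Q$ of size at least $8\lambda\theta|Q|$ are
joined by at least $\delta M$ paths of $\mathcal W$.
\item Every vertex is interior to at most $ML^{-1/4}/s$ paths of $\mathcal W$.
\end{enumerate}
Indeed, each set in (W1) has weight at least
$4\lambda\theta\,\nu(Q)\ge\theta|J|$, and $J$ is $j$-solid. For (W2), the middle
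vertex of a link lies on at most one path, and $M\ge sL$. By \eqref{eq:stems}, a
vertex of $B_h$ with $h\ge1$ lies on at most
\[
O(N/N_h)\cdot\frac{4M}{\alpha N}=O\Big(\frac{M}{\alpha sL^{0.3}}\Big)
\]
paths, which is less than $ML^{-1/4}/s$.

\medskip\noindent
\textbf{Step 4: Sampling the frame.}
Keep each path of $\mathcal W$ independently with probability
$q:=20s/(\delta M)<1$. With probability at least $1-3^se^{-5s/2}=1-o(1)$, every
pair of sets in (W1) is joined by at least $10s$ kept paths. With probability at
least $4/5$, we keep at most $100s/\delta$ paths. By (W2), the expected number
of pairs of kept paths having close interior vertices is at most
\[
M\cdot O(\lambda)L^{0.05}\cdot\frac{ML^{-1/4}}{s}\cdot q^2=sL^{-0.2+o(1)}=o(s).
\]
Fix an outcome with the first two properties and with at most $s$ such pairs,
and delete one path from each pair. Since closeness is reflexive, the remaining
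paths have disjoint interiors.

Keeping one path for each pair of ends, we obtain an $8\lambda\theta$-joined
frame on $Q$ with at most $L^{o(1)}|Q|$ edges. Delete its vertices of degree
larger than $L^{0.01}$. At least half of $Q$ remains, so the remaining graph is
$16\lambda^{-4}$-joined, and it has at least $sL^{-o(1)}\ge L^{1-o(1)}$
vertices. Lemma~\ref{lem:resilient} with $k=\lambda^3$ gives the required frame.
\end{proof}

It remains to apply the proposition repeatedly and to choose the cycles.

\begin{proof}[Proof of Theorem~\ref{thm:cycles}]
We show that if $m\ge\log n$ and $G$ is as above, then at most $L^{1.6}$
disjoint monochromatic cycles cover all but at most $(1+\eps)m$ vertices. This
gives the stated bound when $m\ge\log n$. If $m<\log n$, we first decrease $p$
until $m=\log n$. Then $L=\Theta(\log n)$, so $(1+\eps)m+L^{1.6}\le L^2$, and
the bound follows by monotonicity. The last assertion of the theorem follows
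from this bound and Proposition~\ref{prop:lower}, because $m\gg\log^2n$ when
$p\le n^{-1/r}/\log^2n$.

\medskip\noindent
\textbf{Step 1: Choosing the frames.}
Let $X_1:=V(G)$. As long as $|X_i|\ge s_*$, at stage $i$ we find a frame $H_i$
with $V(H_i)\subseteq X_i$ and put $X_{i+1}:=X_i\setminus V(H_i)$.

Write $y_i:=y(|X_i|)$, so that $L\le y_i\le d^3$. For an integer $u\ge0$, say
that stage $i$ belongs to \emph{epoch} $u$ if
\[
L^{1.1^u}\le y_i<L^{1.1^{u+1}}.
\]
There are $O(\lambda)$ epochs, and epoch $0$ comes last. Let $s_i$ be the
largest integer not exceeding $|X_i|$ that is admissible or equals $s_*$. Then
$s_i=|X_i|$, with two exceptions. In epoch $0$, where $|X_i|<mL^{0.1}$, we have
$s_i=s_*$. If $1/p<|X_i|<L^{3/2}/p$, then $s_i=\lfloor1/p\rfloor$ and
$y_i\ge d^{1/r}$. In all cases $s_i\ge|X_i|y_i^{-0.1}$, and so
\begin{equation}\label{eq:room}
s_i\sqrt{y(s_i)}\ge|X_i|y_i^{0.35}.
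\end{equation}

The \emph{territory} of a vertex $x\in V(H_h)$ is the set of all vertices on the
paths of $H_h$ that end at $x$. At stage $i$, call two vertices \emph{close} if
they are equal or lie in a common territory belonging to one of
$H_1,\dots,H_{i-1}$. Let $a$ be the first stage of the current epoch. Let $T_i$
consist of $X_a$ and of all vertices close to an interior vertex of a path of
$H_a,\dots,H_{i-1}$. We obtain $H_i$ from Proposition~\ref{prop:frame}, applied
to any $s_i$-subset of $X_i$ and to $T_i$.

We check the hypotheses by induction. A vertex lies in at most one set
$V(H_h)$, and by (b) and the definition of the sets $T_h$ it is interior to at
most one path in each epoch. So it lies in at most $L^{0.01}+O(\lambda)$
territories, each of size $O(\lambda L^{0.01})$. It is therefore close to at
most $L^{0.03}$ vertices. The paths of $H_a,\dots,H_{i-1}$ have
$O(\lambda L^{0.01}|X_a|)$ interior vertices in total, and $y_a\le y_i^{1.1}$.
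Hence
\[
|T_i|\le|X_a|L^{0.05}\le|X_i|y_i^{0.15},
\]
which suffices by \eqref{eq:room}.

Stage $i$ removes at least $s_iL^{-0.01}$ vertices. So there are
$O(L^{0.01}\log(n/m))=O(L^{1.01})$ stages with $s_i=|X_i|$, and the two
exceptional ranges take $O(L^{0.11})$ and $O(L^{1.51})$ stages. The process ends
with frames $H_1,\dots,H_t$, where $t\le L^{1.6}$ and
$|X_{t+1}|\le s_*-1\le(1+\eps)m$.

\medskip\noindent
\textbf{Step 2: Later frames meet each territory in few vertices.}
Let $x\in V(H_i)$. We claim that at most $\lambda^3$ vertices of its territory
lie on paths of $H_{i+1},\dots,H_t$, and that none does if stage $i$ belongs to
epoch $0$.

The paths of $H_i$ avoid $X_{i+1}$, because $X_i\subseteq T_i$. So the territory
contains no end of a later path. Suppose that two distinct later paths from the
same epoch both have an interior vertex in it. These two vertices are close at
every stage after $i$. If the paths belong to the same frame, this contradicts
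(b). Otherwise the later of the two frames, say $H_h$, has an interior vertex in
$T_h$, which again contradicts (b). So each of the $O(\lambda)$ epochs
contributes at most one path, and these paths have $O(\lambda^2)\le\lambda^3$
vertices in total. If stage $i$ belongs to epoch $0$, then so does every stage
$h>i$, and $T_h$ contains all vertices of the paths of $H_i$. This proves the
claim.

\medskip\noindent
\textbf{Step 3: Choosing the cycles.}
We choose cycles $C_t,C_{t-1},\dots,C_1$ in this order, each $C_i$ being a union
of paths of $H_i$. Let $U$ be the set of vertices of $C_{i+1},\dots,C_t$. Put
$R:=V(H_i)\cap U$, and let $F$ consist of the edges of $H_i$ whose paths have an
interior vertex in $U$. By Step~2, every vertex of $H_i$ lies in at most
$\lambda^3$ edges of $F$ and has at most $\lambda^3$ neighbours in $R$.
Moreover, if $s_i=s_*$, then stage $i$ belongs to epoch $0$, and $F$ and $R$ are
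empty. By (c), the graph $H_i-F-R$ has a Hamilton cycle. Replacing its edges by
their paths gives a monochromatic cycle $C_i$ of $G$ that avoids $U$ and
contains $V(H_i)\setminus U$.

The cycles $C_1,\dots,C_t$ are pairwise disjoint and cover
$V(H_1)\cup\dots\cup V(H_t)=V(G)\setminus X_{t+1}$, as required.
\end{proof}

\begin{thebibliography}{99}

\bibitem{AF}
G.~Atkinson and A.~Frieze,
\emph{On the $b$-independence number of sparse random graphs},
Combin. Probab. Comput. \textbf{13} (2004), 295--309.

\bibitem{BD}
D.~Bal and L.~DeBiasio,
\emph{Partitioning random graphs into monochromatic components},
Electron. J. Combin. \textbf{24} (2017), Paper 1.18.

\bibitem{BB}
D.~Brada\v{c} and M.~Buci\'c,
\emph{Covering random graphs with monochromatic trees},
Random Structures Algorithms \textbf{62} (2023), 545--563.

\bibitem{BKS}
M.~Buci\'c, D.~Kor\'andi and B.~Sudakov,
\emph{Covering graphs by monochromatic trees and Helly-type results for hypergraphs},
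Combinatorica \textbf{41} (2021), 319--352.

\bibitem{DMMPS}
N.~Dragani\'c, R.~Montgomery, D.~Munh\'a Correia, A.~Pokrovskiy and B.~Sudakov,
\emph{Hamiltonicity of expanders: optimal bounds and applications},
arXiv:2402.06603.

\bibitem{EGP}
P.~Erd\H{o}s, A.~Gy\'arf\'as and L.~Pyber,
\emph{Vertex coverings by monochromatic cycles and trees},
J. Combin. Theory Ser. B \textbf{51} (1991), 90--95.

\bibitem{FPS}
C.~Fern\'andez, M.~Pavez-Sign\'e and M.~Stein,
\emph{Monochromatic partitions in 2-edge-coloured bipartite graphs},
arXiv:2403.12587.

\bibitem{Frieze}
A.~M. Frieze,
\emph{On the independence number of random graphs},
Discrete Math. \textbf{81} (1990), 171--175.

\bibitem{JLR}
S.~Janson, T.~{\L}uczak and A.~Ruci\'nski,
\emph{Random Graphs}, Wiley, New York, 2000.

\bibitem{KMS}
Y.~Kohayakawa, G.~O. Mota and M.~Schacht,
\emph{Monochromatic trees in random graphs},
Math. Proc. Cambridge Philos. Soc. \textbf{166} (2019), 191--208.

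\bibitem{KMNSS}
D.~Kor\'andi, F.~Mousset, R.~Nenadov, N.~\v{S}kori\'c and B.~Sudakov,
\emph{Monochromatic cycle covers in random graphs},
Random Structures Algorithms \textbf{53} (2018), 667--691.

\bibitem{LL}
R.~Lang and A.~Lo,
\emph{Monochromatic cycle partitions in random graphs},
Combin. Probab. Comput. \textbf{30} (2021), 136--152.

\bibitem{LW}
H.~Li and L.~Wang,
\emph{Superlinear lower bounds for monochromatic path partitions},
arXiv:2608.09895.

\bibitem{LY}
X.-C. Liu and X.~Yang,
\emph{Exact three-component covers in 2-coloured random bipartite graphs},
arXiv:2609.17567.

\end{thebibliography}

\end{document}
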